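\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Backward uniqueness for kinetic equations]{Backward uniqueness for
kinetic Fokker--Planck equations with measurable forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backward uniqueness for equations of Kolmogorov type is known when the
coefficients are independent of the position, an assumption which rules out
the Kramers equation with a general force. We prove it for coefficients that
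are only measurable in the position, and for Kolmogorov operators of any step,
under a growth condition of Osgood type which is sharp on the logarithmic
scale. As a consequence, the law of a Langevin process at one time determines
its initial law. The proof combines a complex change of time, a weighted
energy estimate and logarithmic convexity.
\end{abstract}

\maketitle

\section{Introduction and main result}

A particle of position $X_t\in\R^d$ and velocity $V_t\in\R^d$, subject to a
force $F$ and to a heat bath with friction $\gamma\ge0$, obeys the Langevin
equation
\begin{equation}\label{sde}
dX_t=V_t\,dt,\qquad dV_t=\big(F(X_t)-\gamma V_t\big)\,dt+\sqrt2\,dB_t .
\end{equation}
Its law solves the Kramers, or kinetic Fokker--Planck, equation
\begin{equation}\label{kramers}
\partial_tu+v\cdot\nabla_xu+F(x)\cdot\nabla_vu
=\nabla_v\cdot(\nabla_vu+\gamma vu).
\end{equation}
The question studied here is whether two different solutions can be equal at a
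later time.

We treat \eqref{kramers} as a member of a larger family. Let $k\ge1$,
$N:=(k+1)d$, and write $z=(x_0,\dots,x_k)\in\R^N$ with $x_j\in\R^d$. Set
$x:=x_0$, $v:=x_k$ and $Y:=\sum_{j=1}^kx_j\cdot\nabla_{x_{j-1}}$. The equation
is
\begin{equation}\label{eq}
(\partial_t+Y)u=\cL u:=\nabla_v\cdot(A\nabla_vu+au)+b\cdot\nabla_vu+cu
\qquad\text{in }(0,T)\times\R^N,
\end{equation}
where the matrix $A$, the vectors $a,b$ and the scalar $c$ are Borel functions
of $(t,z)$. Kinetic equations correspond to $k=1$. A \emph{weak solution} is a
distributional solution such that $u$ and $\nabla_vu$ are square integrable on
bounded subsets of the domain. It then belongs to $C([0,T];L^2_{\rm loc})$, see
Subsection~\ref{step1}.

The usual argument for parabolic equations bounds the second derivative of
$\log\|u(t)\|_{L^2}$ from below in terms of the first one. No such bound holds
for \eqref{eq}. Already for $\partial_tu+v\cdot\nabla_xu=\Delta_vu$, the
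Fourier transform gives
\[
\|u(t)\|^2_{L^2}=\iint\exp\Big(-2\int_0^t|\eta-s\xi|^2ds\Big)
|\widehat u(0,\xi,\eta)|^2\,d\xi\,d\eta ,
\]
and the second derivative $4\xi\cdot(\eta-t\xi)$ of the exponent contains the
frequency $\xi$, on which the dissipation gives no control.

Wang and Zhang \cite{WZ} proved backward uniqueness for $k=1$ when the
coefficients depend on $(t,v)$ only. In that case $u$ can be localized in
$\xi$, and a Carleman inequality holds on each frequency block. A force $F(x)$
couples the blocks.

Our assumptions allow an arbitrary measurable dependence on $x$. Growth is
measured by a nondecreasing function $\omega:[1,\infty)\to[1,\infty)$ with
\begin{equation}\label{osgood}
\int_1^\infty\frac{dR}{R\,\omega(R)}=\infty ,
\end{equation}
and by the quantities
\[
Q_R:=\Big\{z\in\R^N;\ \sum_{j=0}^k\omega(R)^{-2j}|x_j|^2<R^2\Big\},
\qquad \rho(R):=R\,\omega(R)^{k+1/2}.
\]
A triangular array of numbers $M=(m_{ij})_{1\le j\le i\le k}$ acts on $z$ by
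$(Mz)_0:=x_0$ and $(Mz)_i:=\sum_{j=1}^im_{ij}x_j$. When $k=1$ this is the
dilation $(x,v)\mapsto(x,m_{11}v)$. We require the following, for some
$K\ge2$.

\medskip
\noindent\textbf{(H)} For every $R\ge1$ and $z\in Q_R$, the map
$(t,M)\mapsto(A,a,b,c)(t,Mz)$ has a holomorphic extension to the complex set
\[
\dist(t,[0,T])<1/K,\qquad |m_{ij}-\delta_{ij}|<\omega(R)^{i-j}/K ,
\]
on which $\re(A\xi\cdot\bar\xi)\ge|\xi|^2/K$ for all $\xi\in\C^d$, and
\[
|A|\le K,\qquad |a|,\,|b|\le KR\,\omega(R)^{k+1},\qquad
|c|\le KR^2\omega(R)^{2k+2}.
\]

\medskip
For example, (H) holds with $k=1$ and $\omega(R)=1+\log R$ when $b=c=0$,
$A=A(x)$ is real, symmetric, bounded and uniformly elliptic, and
$a=G(x)v-F(x)$ with $|G(x)|\le C\log(2+|x|)$ and
\begin{equation}\label{force}
|F(x)|\le C(1+|x|)\log^2(2+|x|).
\end{equation}
This covers \eqref{kramers}, together with temperatures, frictions and magnetic
fields that depend measurably on $x$. If $G$ is bounded and $F$ grows at most
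linearly, one can take $\omega=1$.

\begin{theo}\label{main}
Assume \eqref{osgood} and {\rm(H)}. Let $u$ be a weak solution of \eqref{eq}
such that
\begin{equation}\label{growth}
\|u\|_{L^2((0,T)\times Q_R)}\le e^{K\rho(R)^2}\qquad\text{for all }R\ge1 .
\end{equation}
\begin{enumerate}
\item[$(i)$] If $u(T)=0$, then $u=0$.
\item[$(ii)$] If $\omega$ is bounded, then for every ball $B$ the map
$t\mapsto u(t)\in L^2(B)$ is real analytic on $(0,T)$.
\end{enumerate}
\end{theo}

Since $|z|\le\rho(R)$ on $Q_R$, condition \eqref{growth} holds, with $K$ large,
whenever $e^{-C|z|^2}u\in L^2((0,T)\times\R^N)$ for some $C$. Square integrable
solutions on $\mathbb T^d\times\R^d$ are thus included.

The same method reaches some forces that grow faster than \eqref{force}. The
next statement applies, with $q=2$, to every polynomial potential of degree
four with positive definite leading part, and so to the double well
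$(|x|^2-1)^2$.

\begin{theo}\label{poly}
Let $F=-\nabla P+F_1$, where $P$ is a homogeneous polynomial of degree
$2q\ge4$, positive outside the origin, and $F_1$ is a real polynomial vector
field of degree at most $q$. Put $H:=|v|^2/2+P(x)$. Let $u$ be a weak solution
of \eqref{kramers} with $\|u\|_{L^2((0,T)\times\{H<R^2\})}\le e^{KR^2}$ for all
$R\ge1$. Then $t\mapsto u(t)\in L^2(B)$ is real analytic on $(0,T)$ for every
ball $B$, and $u(T)=0$ implies $u=0$.
\end{theo}

For the process itself, no density and no moment need be assumed.

\begin{cor}\label{law}
Let $F$ be a Borel field satisfying \eqref{force}, or let $F$ be as in
Theorem~\ref{poly}. If two weak solutions $(X_t,V_t)_{0\le t\le T}$ of
\eqref{sde} have the same law at time $T$, then they have the same law at every
time $t\in[0,T]$.
\end{cor}

For $\omega(R)=(1+\log R)^p$, condition \eqref{osgood} means $p\le1$. This
threshold is exact, even for bounded solutions.

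\begin{prop}\label{sharp}
Let $d=k=1$, $p>1$, $A=1$, $a=c=0$ and $b=v\log^p(e+v^2)$. Then {\rm(H)} holds
with $\omega(R)=(1+\log R)^p$, and for some $T>0$ equation \eqref{eq} has a
bounded smooth solution $u\ne0$ with $u(T)=0$.
\end{prop}

Backward uniqueness for parabolic equations is classical \cite{LM,AN,BT}. Those
results need the antisymmetric part of the operator to be dominated by the
symmetric part, which is false for $Y$. The theory of analytic semigroups does
not apply either, because the Kramers operator is not sectorial; see
\cite{HeN,HN}. Wang and Zhang asked in \cite[Remark 1.2]{WZ} whether backward
uniqueness holds for longer chains, such as $k=2$. Cao, Xu and Xu \cite{CXX}
recently treated coupled chains under structural assumptions on the
coefficients analogous to those of \cite{WZ}. Theorem~\ref{main} covers every
$k$. To our knowledge, it is new for \eqref{kramers} even when $F$ is smooth
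and periodic. The analytic smoothing theorems of \cite{MX,CLX} concern
regularity in $(x,v)$, which cannot be expected with measurable coefficients.
For the heat equation, growth conditions of the type \eqref{osgood} go back to
T\"acklind \cite{T}, and time analyticity under Gaussian growth is proved in
\cite{DZ}.

Two limitations should be noted. Since \cite{WZ} allows Lipschitz dependence on
$(t,v)$, its theorem is not contained in ours. Also, the example of
Proposition~\ref{sharp} uses a drift in $v$ and not a force. We do not decide
whether backward uniqueness holds for all confining forces that grow faster
than \eqref{force}.

\section{Proof of Theorem \ref{main}}\label{sec2}

Conditions (H) and \eqref{growth} remain true when $K$ is increased. The theorem
follows from a local statement: up to an error of size $e^{-\rho(R)^2}$, a
solution is holomorphic in time on a disc of radius comparable to
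$1/\omega(R)$.

\begin{prop}\label{key}
Assume {\rm(H)}. There are $h\in(0,1/K)$ and $C\ge1$, depending only on $d$,
$k$ and $K$, with the following property. Let $R\ge1$, $\omega=\omega(R)$,
$\rho=\rho(R)$, $t_*\in[0,T]$ and $J:=\{t\in\R;\,|t-t_*|<1/(K\omega)\}$. Let $u$
be a weak solution of $(\partial_t+Y)u=\cL u$ in $J\times Q_R$ with
$\|u\|_{L^2(J\times Q_R)}\le e^{K\rho^2}$. Then there is a holomorphic function
$U$ on the disc $|t-t_*|<h/\omega$, with values in $L^2(\frac18Q_R)$, such that
\[
\|U(t)\|_{L^2(\frac18Q_R)}\le e^{C\rho^2}\ \text{ on the disc},\qquad
\|u(t)-U(t)\|_{L^2(\frac18Q_R)}\le e^{-\rho^2}\ \text{ for real }t .
\]
\end{prop}

Proposition~\ref{key} is proved in Section~\ref{sec4}. We use it together with
the two-constants theorem, in the following form.

\begin{lem}\label{two}
For every $C_*\ge1$ there is $\kappa\in(0,1)$ such that, for every $\rho>0$ and
every holomorphic function $G$ from the unit disc to a Hilbert space, the bounds
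$\|G\|\le2e^{C_*\rho^2}$ on the disc and $\|G\|\le2e^{-\rho^2}$ on $[0,1)$ imply
$\|G(\zeta)\|\le2e^{-\rho^2/2}$ for $|\zeta|\le\kappa$.
\end{lem}

\begin{proof}
Let $\beta(\zeta)$ be the harmonic measure of the unit circle in the disc slit
along $[0,1)$. As $\log\|G\|$ is subharmonic and bounded above,
$\log(\|G(\zeta)\|/2)\le(-1+(C_*+1)\beta(\zeta))\rho^2$. Finally
$\beta(\zeta)\to0$ as $\zeta\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Fix a ball $B$, and let $\|\cdot\|$ be the norm of $L^2(B)$. Put
$\omega_j:=\omega(2^j)$ and $\rho_j:=\rho(2^j)$. Because $\omega$ is
nondecreasing and satisfies \eqref{osgood},
\begin{equation}\label{dyadic}
\rho_j\ge2\rho_{j-1},\qquad\sum_j\frac1{\omega_j}=\infty .
\end{equation}
Choose $j_0\ge2$ such that $B\subset\frac18Q_{2^j}$ for $j\ge j_0$.

$(i)$ Fix $t_1\in(0,T)$ and increase $K$ so that $1/K<t_1$. Since $u(T)=0$, the
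extension of $u$ by zero is a weak solution on $(0,T+1/K)$. Hence
Proposition~\ref{key} applies for all $t_*\in[t_1,T]$ and all $R\ge1$. Denote by
$S(j,t_*)$ the assertion
\[
\|u(t)\|\le e^{-\rho_j^2}\qquad\text{for all }t\in[t_*,T+1/K).
\]
Suppose that it holds for some $j\ge j_0$ and $t_*\in[t_1,T]$, and let $U$ be
given by Proposition~\ref{key} with $R=2^j$. Then $\|U\|\le2e^{-\rho_j^2}$ on
$[t_*,t_*+h/\omega_j)$. Lemma~\ref{two} with $C_*=C$ gives, for real $t$ with
$|t-t_*|\le\kappa h/\omega_j$,
\[
\|u(t)\|\le2e^{-\rho_j^2/2}+e^{-\rho_j^2}\le e^{-\rho_j^2/4}
\le e^{-\rho_{j-1}^2},
\]
where we used $\rho_j\ge4$ and \eqref{dyadic}. Therefore
\begin{equation}\label{step}
S(j,t_*)\quad\Longrightarrow\quad
S\big(j-1,\max(t_1,\,t_*-\kappa h/\omega_j)\big).
\end{equation}
Let $m\ge j_0$. By \eqref{dyadic} there is $n>m$ with
$\kappa h\sum_{j=m+1}^n1/\omega_j\ge T$. The assertion $S(n,T)$ is trivially
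true, and $n-m$ applications of \eqref{step} yield $S(m,t_1)$. Letting
$m\to\infty$, we find $u=0$ on $[t_1,T]\times B$. Both $t_1$ and $B$ are
arbitrary, so $u=0$.

$(ii)$ Fix $t_*\in(0,T)$ and increase $K$ so that $1/K<\min(t_*,T-t_*)$. Let
$\bar\omega:=\sup\omega$, so that $\rho_{j+1}\le\Lambda\rho_j$ with
$\Lambda:=2\bar\omega^{k+1/2}$. For $j\ge j_0$, let $U_j$ be given by
Proposition~\ref{key} with $R=2^j$. The norm of $U_{j+1}-U_j$ is at most
$2e^{C\Lambda^2\rho_j^2}$ on the disc $|t-t_*|<h/\bar\omega$, and at most
$2e^{-\rho_j^2}$ on its real diameter. By Lemma~\ref{two} it is at most
$2e^{-\rho_j^2/2}$ on a smaller disc independent of $j$. On that disc $U_j$
converges uniformly to a holomorphic function, equal to $u(t)$ for real $t$.
\end{proof}

\section{Holomorphic families of degenerate equations}\label{sec3}

\subsection{An approximation estimate}

In this section $Y$ is any smooth real divergence free vector field on $\R^N$,
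and $v$ still denotes the last $d$ coordinates. Let $H\ge0$ be a smooth function
tending to infinity at infinity, with
\begin{equation}\label{lyap}
|YH|+|\nabla_vH|^2\le KH ,
\end{equation}
and let $\Omega_\rho:=\{H<\rho^2\}$. An operator $\cL$ of the form \eqref{eq},
with complex Borel coefficients, is called \emph{$(K,\rho)$-bounded} if
\[
\re(A\xi\cdot\bar\xi)\ge|\xi|^2/K,\qquad|A|\le K,\qquad
|a|,\,|b|\le K\rho,\qquad|c|\le K\rho^2 .
\]

\begin{theo}\label{family}
For $K,L\ge1$ there is $\delta_0\in(0,1)$, depending only on $K$ and $L$, such
that the following holds for all $\delta\in(0,\delta_0]$, $\rho\ge1$ and
$h,E>0$. Let $\cL_\zeta$, for $\zeta\in\C$ with $|\zeta|<h$, be
$(K,\rho)$-bounded operators on $(-2\delta,0)\times\Omega_\rho$ whose
coefficients at each point are holomorphic in $\zeta$. For each real
$\zeta\in(-h,h)$, let $w_\zeta$ be a weak solution of
\[
(\partial_s+Y)w_\zeta=\cL_\zeta w_\zeta\qquad\text{in }
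(-2\delta,0)\times\Omega_\rho
\]
with $L^2$ norm at most $E$, and assume that $w_\zeta=w_0$ for $s<-\delta$. Then
there is a holomorphic function $U:\{|\zeta|<h\}\to L^2(\Omega_{\rho/4})$ such
that
\begin{align}
\|U(\zeta)\|_{L^2(\Omega_{\rho/4})}&\le\delta^{-1/2}e^{\rho^2}E
&&\text{for }|\zeta|<h,\label{big}\\
\|w_\zeta(0)-U(\zeta)\|_{L^2(\Omega_{\rho/4})}&\le e^{-L\rho^2}E
&&\text{for }-h<\zeta<h.\label{small}
\end{align}
\end{theo}

No boundary condition is imposed on $w_\zeta$, so its dependence on $\zeta$ can
be irregular. We compare it with the solution of a Cauchy problem in the whole
space, using an exponential weight as in Aronson's Gaussian estimates
\cite{Ar}. The proof takes four steps. In them $\|\cdot\|$ is the norm of
$L^2(\R^N)$, and $C_0,C_1$ are constants, at least $1$, that depend only on $K$.
We fix a smooth $\vartheta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac14]$ and
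to $0$ on $[\frac12,\infty)$, with $|\vartheta'|\le5$.

\subsection{Step 1: Energy inequality}\label{step1}

Let $\cV:=\{w\in L^2(\R^N);\,\nabla_vw\in L^2(\R^N)\}$. For a bounded interval
$I$, let $\cW$ be the space of $w\in L^2(I;\cV)$ such that
$(\partial_s+Y)w\in L^2(I;\cV')$, with the graph norm. For $Y=v\cdot\nabla_x$,
this setting and the results of Steps 1 and 2 are classical, see \cite{De}.

\begin{lem}\label{trace}
The space $\cW$ embeds continuously in $C(\bar I;L^2)$, and for $w\in\cW$,
\[
\frac d{ds}\|w\|^2=2\re\langle(\partial_s+Y)w,w\rangle .
\]
\end{lem}

\begin{proof}
Let $\theta_n:=\vartheta(H/n)$. By \eqref{lyap}, $Y\theta_n$ and
$\nabla_v\theta_n$ are uniformly bounded, and they vanish on $\{H<n/4\}$. Every
element of $\cV'$ has the form $f+\nabla_v\cdot g$ with $f,g\in L^2$. It follows
that $\theta_nw\to w$ in $\cW$.

If $w$ has compact support in $z$, mollify it in $z$. Mollification converges in
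$\cV$ and in $\cV'$, and its commutator with $Y$, applied to $w$, tends to zero
in $L^2$ by Friedrichs' lemma. So the elements of $H^1(I;H^1(\R^N))$ with compact
support in $z$ are dense in $\cW$. They satisfy the identity, because $Y$ is
antisymmetric, and hence also $\sup_I\|w\|\le C_I\|w\|_\cW$. The lemma follows by
density.
\end{proof}

Let $w$ be a weak solution of $(\partial_s+Y)w=\cL w$ in $I\times\Omega_\rho$,
with $\cL$ a $(K,\rho)$-bounded operator, and let
$\psi\in C_c^\infty(\Omega_\rho)$ be real. Then
$(\partial_s+Y)(\psi w)=\psi\cL w+wY\psi$, so $\psi w\in\cW$. In particular
$w\in C(\bar I;L^2_{\rm loc}(\Omega_\rho))$, and
\begin{align*}
\frac12\frac d{ds}\|\psi w\|^2={}&-\re\int(A\nabla_vw+aw)\cdot
\nabla_v(\psi^2\bar w)\\
&+\re\int(b\cdot\nabla_vw+cw)\,\psi^2\bar w+\int\psi\,(Y\psi)\,|w|^2 .
\end{align*}
Ellipticity and Young's inequality give
\begin{equation}\label{energy}
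\frac d{ds}\|\psi w\|^2+\frac1K\|\psi\nabla_vw\|^2
\le C_0\int\big(\rho^2\psi^2+|\nabla_v\psi|^2+|\psi\,Y\psi|\big)|w|^2 .
\end{equation}
For a solution $w\in\cW$ in the whole space, \eqref{energy} also holds with
$\psi=1$.

\subsection{Step 2: The Cauchy problem with a complex parameter}\label{step2}

Choose $s_0\in(-2\delta,-\delta)$ with
$\|w_0(s_0)\|^2_{L^2(\Omega_\rho)}\le E^2/\delta$, and let $I:=(s_0,0)$. Extend
$\cL_\zeta$ to $I\times\R^N$ by taking $A$ to be the identity and $a,b,c$ to be
zero outside $\Omega_\rho$. Consider the bounded operator
\[
\mathcal T_\zeta:\cW\to L^2(I;\cV')\times L^2(\R^N),\qquad
\mathcal T_\zeta W:=\big((\partial_s+Y-\cL_\zeta)W,\ W(s_0)\big).
\]
It is injective by \eqref{energy} and Gronwall's lemma.

To see that it is onto, use Galerkin's method with a sequence whose span is dense
in $C_c^\infty(\R^N)$ for the norm $\|\phi\|_\cV+\|Y\phi\|$. The term $Y$ drops
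out of the energy balance, so the approximate solutions are bounded in
$L^2(I;\cV)\cap L^\infty(I;L^2)$. A weak limit solves the Cauchy problem, and it
lies in $\cW$ by the equation.

The coefficients of $\cL_\zeta$ are pointwise holomorphic and uniformly bounded.
By Cauchy's estimates they are holomorphic with values in $L^\infty$. Thus
$\mathcal T_\zeta$ and its inverse are holomorphic in operator norm. Define
\[
W_\zeta:=\mathcal T_\zeta^{-1}\big(0,\,\mathbf 1_{\Omega_\rho}w_0(s_0)\big),
\qquad U(\zeta):=W_\zeta(0)\big|_{\Omega_{\rho/4}} .
\]
By Lemma~\ref{trace}, $U$ is holomorphic. If $2C_0\delta\le1$, inequality
\eqref{energy} with $\psi=1$ gives
\begin{equation}\label{Wbound}
\|W_\zeta(s)\|^2\le e^{\rho^2}E^2/\delta\qquad\text{for }s\in\bar I,
\end{equation}
and \eqref{big} follows.

\subsection{Step 3: Weighted estimate of the difference}

Let $\zeta$ be real. The function $f:=w_\zeta-W_\zeta$ solves
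$(\partial_s+Y)f=\cL_\zeta f$ in $I\times\Omega_\rho$, and $f(s_0)=0$ there. By
\eqref{Wbound},
\begin{equation}\label{fbound}
\|f\|^2_{L^2(I\times\Omega_\rho)}\le2E^2+4e^{\rho^2}E^2\le6e^{\rho^2}E^2 .
\end{equation}
For $\mu\ge1$, take $\psi:=\Psi(H)$ with
$\Psi(r):=\vartheta(r/\rho^2)e^{-\mu r}$. Since $H\le\rho^2$ on the support of
$\psi$, condition \eqref{lyap} gives
\[
|\nabla_v\psi|^2+|\psi\,Y\psi|\le K\rho^2\big(\Psi'^2+\Psi|\Psi'|\big)(H),
\qquad\text{and}\qquad
|\Psi'|\le\mu\Psi+5\rho^{-2}e^{-\mu\rho^2/4}.
\]
Inserting these bounds in \eqref{energy}, we obtain, with $C_1\ge C_0$,
\begin{equation}\label{diff}
\frac d{ds}\|\psi f\|^2\le C_1\mu^2\rho^2\|\psi f\|^2
+C_1e^{-\mu\rho^2/2}\|f\|^2_{L^2(\Omega_\rho)} .
\end{equation}

\subsection{Step 4: Choice of the parameters}

Set
\[
\mu:=\tfrac83\big(2+2L+\log(6C_1)\big),\qquad\delta_0:=\frac1{2C_1\mu^2}.
\]
For $\delta\le\delta_0$ we have $2C_0\delta\le1$, as required in Step 2.
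Gronwall's lemma, \eqref{fbound} and \eqref{diff} give
\[
\|\psi f(0)\|^2\le6C_1e^{(2-\mu/2)\rho^2}E^2 .
\]
On $\Omega_{\rho/4}$ we have $\psi^2\ge e^{-\mu\rho^2/8}$. As $\rho\ge1$, it
follows that
\[
\|f(0)\|^2_{L^2(\Omega_{\rho/4})}\le6C_1e^{(2-3\mu/8)\rho^2}E^2
\le e^{-2L\rho^2}E^2 .
\]
This is \eqref{small}, and Theorem~\ref{family} is proved.

\section{Change of time and proof of Proposition \ref{key}}\label{sec4}

We return to $Y=\sum_jx_j\cdot\nabla_{x_{j-1}}$. For parabolic equations, one
can prove analyticity in time by putting a parameter in the time variable and
letting it become complex. This idea is due to Masuda \cite{M} and Angenent
\cite{An}. Applied directly to \eqref{eq}, it multiplies $Y$ by a complex number,
and the energy inequality is lost.

We therefore change $x_1,\dots,x_k$ as well, in the way the derivatives of a
curve change when the curve is reparametrized. The position does not move, and
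$Y$ keeps the coefficient $1$.

Let $\tau$ be a smooth function of $s$ with $\tau'\ne0$. Define $m_{ij}(s)$, for
$0\le j\le i\le k+1$, by
\[
\Big(\frac1{\tau'}\frac d{ds}\Big)^i=\sum_{j=0}^im_{ij}(s)\frac{d^j}{ds^j}.
\]
With the convention that the other entries vanish, we have
\begin{equation}\label{rec}
m_{ii}=(\tau')^{-i},\qquad m_{i0}=0\ \text{ for }i\ge1,\qquad
\tau'm_{i+1,j}=m_{ij}'+m_{i,j-1}.
\end{equation}
Put $M(s):=(m_{ij}(s))_{1\le j\le i\le k}$ and
$\ell(s,z):=\sum_{j=1}^km_{k+1,j}(s)\,x_j$.

\begin{lem}\label{change}
Let $\tau$ be real with $\tau'>0$, and let $u$ be a weak solution of
$(\partial_t+Y)u=\cL u$. Then $w(s,z):=u(\tau(s),M(s)z)$ is a weak solution of
the equation of the same form with coefficients
\begin{equation}\label{new}
(\tau')^{2k+1}A,\qquad(\tau')^{k+1}a,\qquad
(\tau')^{k+1}\big(b+\ell(s,z)\big),\qquad\tau'c ,
\end{equation}
where $A,a,b,c$ are evaluated at $(\tau(s),M(s)z)$.
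\end{lem}

\begin{proof}
We have $Yx_j=x_{j+1}$ for $j<k$, and $Yx_k=0$. So \eqref{rec} gives
\[
(\partial_s+Y)(Mz)_i=\tau'(Mz)_{i+1}\quad(0\le i<k),\qquad
(\partial_s+Y)(Mz)_k=\tau'\ell .
\]
By the chain rule, which is valid for distributions under a smooth
diffeomorphism,
\[
(\partial_s+Y)w=\tau'\,\big[(\partial_t+Y)u\big](\tau,Mz)
+\tau'\,\ell\cdot(\nabla_vu)(\tau,Mz).
\]
Only the last component of $Mz$ depends on $v$. Hence
$(\nabla_vg)(\tau,Mz)=(\tau')^k\nabla_v[g(\tau,Mz)]$ for every $g$, and
\eqref{new} follows.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{key}]
First we normalize $\omega$. Put
\[
t=t_*+\tilde t/\omega,\qquad x_j=\omega^{j-k-1/2}\tilde x_j,\qquad
\tilde u(\tilde t,\tilde z):=u(t,z).
\]
Then $J\times Q_R$ becomes $(-1/K,1/K)\times B_\rho$, where $B_\rho$ is the
Euclidean ball centered at $0$. The equation keeps its form, with coefficients
$A$, $\omega^{-1/2}a$, $\omega^{-1/2}b$ and $\omega^{-1}c$. An array
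$(\tilde m_{ij})$ acting on $\tilde z$ corresponds to the array
$(\omega^{i-j}\tilde m_{ij})$ acting on $z$. By (H), for $\tilde z\in B_\rho$ the
new coefficients evaluated at $(\tilde t,\tilde M\tilde z)$ are therefore
holomorphic and $(K,\rho)$-bounded on the set
\begin{equation}\label{set}
|\tilde t|<1/K,\qquad|\tilde m_{ij}-\delta_{ij}|<1/K .
\end{equation}
They are Borel in $\tilde z$, because their Taylor coefficients are limits of
real difference quotients.

Let $H:=4|\tilde z|^2$. Then $\Omega_\rho=B_{\rho/2}$, and \eqref{lyap} holds
with the constant $18$. Let $\delta_0$ be given by Theorem~\ref{family} for the
constants $2K+18$ and $L:=K+2$, and set $\delta:=\min(\delta_0,1/(4K))$. Fix a
smooth $\chi:\R\to[0,1]$ with $\chi=0$ for $s\le-\delta$ and $\chi=1$ for
$s\ge-\delta/2$. For small $\zeta\in\C$, let
\begin{equation}\label{tau}
\tau(s):=s+\zeta\chi(s),\qquad-2\delta\le s\le0 .
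\end{equation}
The associated $m_{ij}(s)$ are holomorphic in $\zeta$ and tend uniformly to
$\delta_{ij}$ as $\zeta\to0$. Hence there is $h\in(0,1/K)$, depending only on
$d$, $k$ and $K$, with the following two properties.
\begin{enumerate}
\item[(a)] For $|\zeta|<h$, the pair $(\tau(s),M(s))$ lies in the set
\eqref{set}. Formulas \eqref{new}, applied to the normalized equation, define
$(2K,\rho)$-bounded operators $\cL_\zeta$ on $(-2\delta,0)\times B_{\rho/2}$,
with coefficients holomorphic in $\zeta$.
\item[(b)] For $-h<\zeta<h$, the map $(s,\tilde z)\mapsto(\tau(s),M(s)\tilde z)$
is a diffeomorphism of $(-2\delta,0)\times B_{\rho/2}$ onto a subset of
$(-1/K,1/K)\times B_\rho$, with Jacobian at least $1/4$.
\end{enumerate}

For real $\zeta$, let $w_\zeta(s,\tilde z):=\tilde u(\tau(s),M(s)\tilde z)$. By
Lemma~\ref{change}, $(\partial_s+Y)w_\zeta=\cL_\zeta w_\zeta$. The array $M(s)$
is the identity wherever $\chi$ is locally constant. Consequently
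\[
w_\zeta=\tilde u\ \text{ for }s<-\delta,\qquad w_\zeta(0)=\tilde u(\zeta).
\]
Theorem~\ref{family} thus applies with
$E:=2\|\tilde u\|_{L^2((-1/K,1/K)\times B_\rho)}$, the case $E=0$ being trivial.

We now go back to the variables $(t,z)$. The set $\Omega_{\rho/4}=B_{\rho/8}$
becomes $\frac18Q_R$, and the disc $|\zeta|<h$ becomes $|t-t_*|<h/\omega$. The
Jacobian in $z$ appears on both sides of \eqref{big} and \eqref{small}, and it
cancels. The scaling of time replaces $E$ by
\[
2\omega^{1/2}\|u\|_{L^2(J\times Q_R)}\le2\rho\,e^{K\rho^2}\le e^{(K+1)\rho^2}.
\]
Since $L=K+2$, we get $\|u(t)-U(t)\|\le e^{-\rho^2}$ for real $t$, and
$\|U(t)\|\le\delta^{-1/2}e^{(K+2)\rho^2}$ on the disc. This proves the
proposition with $C:=K+2+\log(1/\delta)$.
\end{proof}

\section{Proofs of Theorem \ref{poly}, Corollary \ref{law} and
Proposition \ref{sharp}}

\subsection{Polynomial forces}

\begin{proof}[Proof of Theorem \ref{poly}]
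Take $Y:=v\cdot\nabla_x-\nabla P\cdot\nabla_v$. Then $YH=0$ and
$|\nabla_vH|^2\le2H$, so \eqref{lyap} holds. Equation \eqref{kramers} reads
$(\partial_t+Y)u=\nabla_v\cdot(\nabla_vu+au)$ with $a:=\gamma v-F_1(x)$.

With $\tau$ as in \eqref{tau}, define
\[
\lambda:=(\tau')^{-1/(q-1)},\qquad\alpha:=\lambda/\tau',\qquad
\beta:=\lambda'/\tau' .
\]
The choice of $\lambda$ gives $\alpha=\tau'\lambda^{2q-1}$, so that
$\alpha\nabla P(x)=\tau'(\nabla P)(\lambda x)$. Hence
\begin{align*}
(\partial_s+Y)(\lambda x)&=\tau'(\alpha v+\beta x),\\
(\partial_s+Y)(\alpha v+\beta x)&=-\tau'(\nabla P)(\lambda x)
+(\alpha'+\beta)v+\beta'x .
\end{align*}
For real $\zeta$, the function
$w_\zeta(s,x,v):=u(t_*+\tau(s),\lambda x,\alpha v+\beta x)$ therefore solves
$(\partial_s+Y)w_\zeta=\cL_\zeta w_\zeta$, where
\[
A_\zeta=\frac{\tau'}{\alpha^2}\,\mathrm{Id},\qquad
a_\zeta=\frac{\tau'}\alpha\,a(\lambda x,\alpha v+\beta x),\qquad
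b_\zeta=\frac{(\alpha'+\beta)v+\beta'x}\alpha,\qquad c_\zeta=0 .
\]
These expressions are holomorphic for small complex $\zeta$.

On $\Omega_\rho$, with $\rho\ge1$, we have $1+|v|+|x|^q\le C\rho$. So
$\cL_\zeta$ is $(K',\rho)$-bounded for $|\zeta|<h$, where $K'$ depends only on
$F$ and $\gamma$, and $h$ depends also on $\delta$ but not on $\rho$. After
decreasing $h$, the real changes of variables map $\Omega_\rho$ into
$\Omega_{2\rho}$ and have Jacobian at least $1/4$. As before, $w_\zeta=w_0$ for
$s<-\delta$ and $w_\zeta(0)=u(t_*+\zeta)$.

Suppose that $u$ is defined for $|t-t_*|<1/K$. Apply Theorem~\ref{family} with
the constants $K'$ and $L:=4K+2$, with $\delta:=\min(\delta_0,1/(4K))$ and
$E:=2e^{4K\rho^2}$. We obtain the conclusion of Proposition~\ref{key} with
$\omega=1$, $\rho=R$, and $\Omega_{R/4}$ in place of $\frac18Q_R$. The argument
of Section~\ref{sec2} uses nothing more.
\end{proof}

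\subsection{Laws of Langevin processes}

\begin{proof}[Proof of Corollary \ref{law}]
Let $u(t)$ be the difference of the two laws for $t\le T$, and $u(t):=0$ for
$t>T$. It is a weakly continuous family of signed measures of total variation at
most $2$. Put $\mathcal K:=\partial_t+v\cdot\nabla_x-\Delta_v$ and
$a:=\gamma v-F(x)$. By It\^o's formula and $u(T)=0$, we have
$\mathcal Ku=\nabla_v\cdot(au)$ in distributions on $(0,T+2)\times\R^{2d}$.

It is enough to show that, for each $\varepsilon>0$, $u$ is a weak solution on
$(\varepsilon,T+1)$ and
\begin{equation}\label{polbound}
\|u\|_{L^2((\varepsilon,T+1)\times B_R)}\le CR^C\qquad(R\ge1).
\end{equation}
Indeed, Theorem~\ref{main} or Theorem~\ref{poly} then gives $u=0$ on
$(\varepsilon,T+1)$, and weak continuity gives $u(t)=0$ for all $t\in[0,T]$.

For $\theta\in C_c^\infty((0,T+2)\times\R^{2d})$ we have
$\mathcal K(\theta u)=f+\nabla_v\cdot g$, where
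\[
f:=(\partial_t\theta+v\cdot\nabla_x\theta+\Delta_v\theta
-a\cdot\nabla_v\theta)\,u,\qquad g:=(\theta a-2\nabla_v\theta)\,u .
\]
As $\theta u$ has compact support, it is obtained by integrating
$f+\nabla_v\cdot g$ against Kolmogorov's fundamental solution \cite{Ko},
\[
\Gamma(t,z,z')=c_d\,t^{-2d}\exp\Big(-\frac{|v-v'|^2}{4t}
-\frac3{t^3}\Big|x-x'-t\,\frac{v+v'}2\Big|^2\Big),\qquad t>0 .
\]
Let $1-1/r=1/(4d+4)$. For $t\le T+2$, the $L^r$ norms of $\Gamma$ and
$\nabla_{v'}\Gamma$, taken in $z$ or in $z'$, are at most
$Ct^{-1/2-2d(1-1/r)}$. This function of $t$ belongs to $L^r(0,T+2)$.

By Young's inequality, $\theta u\in L^r$ when $f$ and $g$ are finite measures.
Likewise $\theta u\in L^{p_2}$ when $f,g\in L^{p_1}$ and
$1/p_2=1/p_1-1/(4d+4)>0$. We apply this $2d+2$ times, with nested cutoffs
supported in $(0,T+2)\times B_{2R}$. Since $a$ has polynomial growth, each
application costs a power of $R$, and we reach \eqref{polbound}. The same
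argument shows that $u\in L^2_{\rm loc}((0,T+2)\times\R^{2d})$.

Now $f,g\in L^2$ for every $\theta$. Subsection~\ref{step2} provides $W\in\cW$
with $\mathcal KW=f+\nabla_v\cdot g$ and $W(0)=0$. The difference $W-\theta u$ is
a square integrable solution of the homogeneous equation, and it vanishes for
small $t$. The Fourier transform in $z$ shows that it is zero. Hence
$\nabla_v(\theta u)\in L^2$, and $u$ is a weak solution.
\end{proof}

\subsection{A counterexample}

The construction follows the classical ones for the one-dimensional heat
equation \cite{T,FR}.

\begin{proof}[Proof of Proposition \ref{sharp}]
For $|\lambda-1|<1/2$ we have $\re\lambda^2>0$, so $b(\lambda v)$ is holomorphic
in $\lambda$. On $Q_R$ its modulus is at most
$CR\omega(1+\log(R\omega))^p\le C'R\omega^2$. Thus (H) holds.

We look for a solution independent of $x$. Let $\phi(\nu,v)$ solve
\[
\phi''+b\phi'=\nu\phi,\qquad\phi(\nu,0)=1,\qquad\phi'(\nu,0)=0 .
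\]
It is even in $v$, it is entire of order at most $1/2$ in $\nu$, and
$\phi(0,v)=1$. Fix an integer $n\ge1$. By Sturm--Liouville theory, the zeros of
$\phi(\cdot,n)$ are negative numbers $-\nu_j$. Hadamard's theorem gives
$\phi(\nu,n)=\prod_j(1+\nu/\nu_j)$. Differentiating at $\nu=0$, we find
\[
\sum_j\frac1{\nu_j}=\int_0^n\sigma(v)\,dv,\qquad
\sigma(v):=\int_0^v\exp\Big(-\int_r^vb\Big)dr .
\]
We have $\sigma(v)\le v$. Splitting the integral at $r=v/2$ also gives
$\sigma(v)\le ve^{-3v^2/8}+1/b(v/2)$. Since $p>1$, the number
$S:=\int_0^\infty\sigma$ is finite, and $\sum_j1/\nu_j\le S$ for every $n$.

For real $\xi$, the function $y:=|\phi(i\xi,\cdot)|^2$ satisfies
$y''+by'=2|\phi'|^2\ge0$ and $y'(0)=0$. It is therefore nondecreasing on
$[0,\infty)$, and
\[
|\phi(i\xi,v)|^2\le\prod_j(1+\xi^2/\nu_j^2)\qquad\text{for }|v|\le n .
\]
Write $\sinc r:=(\sin r)/r$. Then $(1+r^2)\sinc^2(2r)\le1$ for all real $r$.
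This is clear for $r^2\ge1/3$, and otherwise it follows from
$0\le\sinc(2r)\le e^{-2r^2/3}$. Define
\[
u_n(t,v):=\frac1{2\pi}\int_\R e^{it\xi}\,\phi(i\xi,v)\,\sinc^2(\xi)
\prod_j\sinc(2\xi/\nu_j)\,d\xi,\qquad|v|<n .
\]
The integrand is bounded by $\sinc^2\xi$, so $|u_n|\le1/2$. Moreover
$\partial_tu_n=\partial_v^2u_n+b\,\partial_vu_n$ in distributions. The factor
multiplying $e^{it\xi}$ is entire of exponential type at most $2+2S$, and it
equals $1$ at $\xi=0$. By the Paley--Wiener theorem, $u_n=0$ for $|t|>2+2S$, and
$\int u_n(t,v)\,dt=1$.

A weak-$*$ limit $u$ of a subsequence is a bounded solution on $\R\times\R$, with
the same support property and the same integral in time. It is smooth by
parabolic regularity. After a translation in time, it is the required solution,
with $T:=4S+5$.
\end{proof}

\end{document}
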